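\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}

\title{Data-driven shape optimisation for reflected diffusions:\\ A minimax analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

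\begin{document}
\maketitle

\begin{abstract}
A Langevin diffusion in $\R^d$, $d\ge2$, is to be reflected normally at the boundary of a domain, which is chosen to minimise the long-run average cost. For an unknown drift, the available regret bounds are inherited from uniform estimation of the invariant density, and their optimality has been open. We determine the minimax rates, up to logarithmic factors, for $\beta$-H\"older drifts, $\beta\ge1$, and competing domains of reach bounded from below. With $\alpha=\min\{1/2,(2\beta+2)/(2\beta+d)\}$, the simple regret is of order $T^{-\alpha}$, and the cumulative regret of episodic strategies is of order $T^{1-\alpha}$. This improves the known rates polynomially, for $d\ge3$ in the first case and in every dimension in the second. In particular, Lipschitz drifts allow for square-root regret up to dimension six. The proofs rest on a margin inequality that the perimeter term of the cost provides automatically, so the optimal domain need not be unique or nondegenerate.
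\end{abstract}

\noindent{\small\textit{2020 MSC:} Primary 93E35; secondary 49Q10, 60J60, 62M05\\
\textit{key words:} Reflected diffusion, Cheeger problem, reinforcement learning, margin condition, minimax regret.}

\section{Introduction}

A common route to data-driven control is to estimate the model uniformly well and then to optimise the estimate. For scalar diffusions, this was carried out for impulse control in \cite{CS} and for singular control in \cite{CST}. The resulting guarantees are only as good as the estimation rate, although finding a good decision can be much easier than estimating the model. Christensen, Dexheimer and Strauch \cite{CDS} made this precise for a scalar stopping barrier. They localise the estimation error to the nearly optimal decisions, control the size of this set by a margin condition in the spirit of \cite{MT}, and peel over the levels of regret. Fast rates have since been obtained for finite-dimensional actions in discrete time \cite{WBG} and for a parametric scalar reflection problem \cite{PYY}.

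We apply the principle of \cite{CDS} to a problem whose decision variable is infinite-dimensional, the reflection problem of Christensen, Holk Thomsen and Trottner \cite{CHT}. For a bounded $C^2$ domain $D\subset\R^d$, $d\ge2$, with outer normal $\nu$, let
\begin{equation}\label{eq:sde}
\d X_t=-\nabla V(X_t)\d t+\sqrt2\d W_t-\nu(X_t)\d L_t,\qquad X_0=0,
\end{equation}
where $L$ is the local time on $\partial D$. The cost up to time $T$ is $\int_0^Tf(X_t)\d t+\kappa L_T$, for a known locally Lipschitz function $f\ge0$ and a known $\kappa>0$. By \cite[Section 2]{CHT}, its long-run average is
\begin{equation}\label{eq:J}
J_V(D)=\frac{\int_Df\e^{-V}\d x+\kappa\int_{\partial D}\e^{-V}\d\mathcal H^{d-1}}{\int_D\e^{-V}\d x}.
\end{equation}
Choosing $D$ is thus a weighted Cheeger problem with an unknown weight.

Fix radii $0<r<R$ and $0<\tau<(R-r)/2$, and write $B_s$ for the centred open ball of radius $s$. The controller chooses from the class $\cD$ of $C^2$ domains with $B_r\subset D\subset B_R$ and competes with
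\[
\Phi(V):=\inf_{D\in\Theta}J_V(D),\qquad
\Theta:=\{D\in\cD:\ B_{r+\tau}\subset D\subset B_{R-\tau},\ \operatorname{reach}(\partial D)\ge\tau\}.
\]
The reach condition says that balls of radius $\tau$ roll freely on both sides of $\partial D$. If \eqref{eq:J} has a $C^2$ minimiser whose boundary lies strictly between the two spheres, then $\Phi(V)$ is the unrestricted optimum for all small $\tau$. For $\beta\ge1$ and $\mathbf C>0$, the class $\cV=\cV(\beta,\mathbf C)$ consists of all $V$ with Lipschitz gradient such that
\[
\|V\|_{C^{\beta+1}(B_R)}\le\mathbf C,\qquad \int_{\R^d}\e^{-V}\d x\le\mathbf C,
\]
and such that the probability measure proportional to $\e^{-V}$ has Poincar\'e constant at most $\mathbf C$. For integer $\beta$, we read $C^{\beta+1}$ as $C^{\beta,1}$. The two global conditions matter only when the uncontrolled process is observed.

\paragraph{The domain learning problem}
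In the pure exploration problem, one observes the uncontrolled diffusion up to time $T$, selects $\hat D_T\in\cD$, and incurs the \emph{simple regret} $J_V(\hat D_T)-\Phi(V)$. In the online problem, the domain in \eqref{eq:sde} is updated on the basis of the controlled path, and the \emph{cumulative regret} is
\[
\mathcal R_T(V):=\E_V\Big[\int_0^Tf(X_t)\d t+\kappa L_T\Big]-T\Phi(V).
\]
To our knowledge, the best results on both problems are those of \cite[Section 4]{CHT}. There, the simple regret of a plug-in rule is bounded by the sup-norm rate for invariant density estimation, and alternating periods of exploration and exploitation give sublinear cumulative regret. We know of no lower bounds. Rates for Cheeger cuts of independent samples are studied in \cite{GMT}, also without minimax optimality. In this paper,
\begin{itemize}\itemsep0pt
\item we show that, for $d\ge3$, a good domain can be learned polynomially faster than the invariant density;
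\item we show that learning while controlling costs only logarithmic factors; and
\item we prove lower bounds that match in all dimensions, up to logarithmic factors.
\end{itemize}

\paragraph{Main findings}
Set
\begin{equation}\label{eq:alpha}
\alpha:=\min\Big\{\frac12,\ \frac{2\beta+2}{2\beta+d}\Big\}.
\end{equation}
Theorems \ref{thm:upsimple}, \ref{thm:low}, \ref{thm:upcum} and \ref{thm:lowcum} show that, for large $T$,
\begin{align*}
cT^{-\alpha}&\le\inf_{\hat D_T}\sup_{V\in\cV}\E_V\big[J_V(\hat D_T)-\Phi(V)\big]\le C(\log T/T)^{\alpha},\\
cT^{1-\alpha}&\le\inf_{\text{episodic}}\ \sup_{V\in\cV}\mathcal R_T(V)\le CT^{1-\alpha}(\log T)^{d+\alpha}.
\end{align*}
Episodic strategies switch rarely and use domains without bottlenecks (Definition \ref{def:epi}). The upper bounds hold for every $f$ as above. The lower bounds hold for large $\mathbf C$ and every radial $f$ that is smooth away from the origin, such as $|x|$ or $|x|^2$. For isotropic smoothness and without logarithms, the comparison with \cite{CHT} is as follows.
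\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\hline
& upper bound in \cite{CHT} & minimax rate\\ \hline
simple regret & $T^{-\frac{\beta+1}{2\beta+d}}$ & $T^{-\frac12}\vee T^{-\frac{2\beta+2}{2\beta+d}}$\\
cumulative regret & $T^{\frac{2\beta+d}{3\beta+d+1}}$ & $T^{\frac12}\vee T^{\frac{d-2}{2\beta+d}}$\\ \hline
\end{tabular}
\end{center}
For a Lipschitz drift in $\R^3$, for instance, the cumulative regret drops from $T^{5/7}$ to $T^{1/2}$. The prior information in \cite{CHT} is a bound on the perimeter of the optimal domain, whereas we use a bound on its reach. Section \ref{sec:fin} explains why $\tau$ need not be known.

In \cite{CDS}, the margin condition is an assumption on the payoff. Our starting point is that the perimeter term supplies one for free. If boundaries are written as graphs $u$ over a reference surface, then
\[
\|u-v\|_{H^1}^2\le C\big(J(u)+J(v)-2\min J+\|u-v\|_{L^2}^2\big).
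\]
Since $H^1$ embeds compactly into $L^2$, this is a quadratic margin in all but boundedly many directions. We use it twice. First, it turns peeling into an algorithm, in which a gradient step contracts the good directions and the others are guessed from a net of fixed size. The shape gradient is then needed only in $H^{-1}$, and its error enters the regret squared. Second, it implies that one nearly optimal domain almost contains all other nearly optimal candidates, which makes separate exploration periods unnecessary.

\paragraph{Outline of the paper}
Section \ref{sec:up} develops the margin inequality, the estimators and the upper bounds on the simple regret. Lower bounds are proved in Section \ref{sec:low}, and Section \ref{sec:cum} treats the cumulative regret. Section \ref{sec:fin} discusses the scope of the results, and Appendix \ref{app} contains the deferred proofs.

\section{Upper bounds on the simple regret}\label{sec:up}

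Constants $c,C>0$ may change from line to line. They depend only on $d,\beta,\mathbf C,f,\kappa,r,R,\tau$, and on the parameter $\Gamma$ of the following notion where it occurs. A Lipschitz domain $D$ is \emph{$\Gamma$-regular} if, for all $\psi\in W^{1,1}(D)$,
\begin{equation}\label{eq:reg}
\inf_{b\in\R}\|\psi-b\|_{L^{d/(d-1)}(D)}\le\Gamma\|\nabla\psi\|_{L^1(D)},\qquad
\|\psi\|_{L^1(\partial D)}\le\Gamma\|\psi\|_{W^{1,1}(D)}.
\end{equation}
We write $\cL=\Delta-\nabla V\cdot\nabla$ and usually drop the index $V$.

\subsection{Charts and the margin inequality}

Given $a\in(0,1)$, a \emph{chart} is a smooth domain $\Omega$ with $B_{r+10a}\subset\Omega\subset B_{R-10a}$ whose boundary $\Sigma$ has reach at least $10a$. Let $\nu$ be its outer normal and $\Psi(y,t):=y+t\nu(y)$. We denote the norm and inner product of $H:=H^1(\Sigma)$ by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and those of $L^2(\Sigma)$ by $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$. The set
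\[
U:=\{u\in W^{1,\infty}(\Sigma):\ |u|\le a,\ |\nabla u|\le1\}
\]
is closed and convex in $H$, and it is stable under maxima and minima. For $u\in U$, let
\[
D_u:=\{x\in\Omega:\operatorname{dist}(x,\Sigma)>a\}\cup\{\Psi(y,t):y\in\Sigma,\ -a\le t<u(y)\}.
\]
The geometric facts we need are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:atlas}
There are $a\in(0,1)$ and finitely many charts such that every $D\in\Theta$ is of the form $D_u$, $u\in U$, in one of them. In each chart, the following holds for all $u\in U$.
\begin{enumerate}\itemsep0pt
\item[(a)] $D_u$ is the image of $\Omega$ under a bi-Lipschitz map with constants at most $C$. In particular, it is $\Gamma_0$-regular for a constant $\Gamma_0$.
\item[(b)] For $y\in\Sigma$ and $0<h\le a$, the ball with centre $\Psi(y,u(y)-h)$ and radius $h/4$ lies in $D_u$.
\item[(c)] $u$ is a limit in $H$ of smooth elements of $U$.
\end{enumerate}
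\end{lemma}

We fix these charts. Let $\rho$ be a multiple of $\e^{-V}$ with $c\le\rho\le C$ on $B_R$, and write $J(u):=J(D_u)=N(u)/Z(u)$, where $N$ and $Z$ are the numerator and denominator of \eqref{eq:J} with $\rho$ in place of $\e^{-V}$. The volume and area elements are
\[
A^0(y,t):=\det(I+t\,\mathrm d\nu_y),\qquad A(y,t,\xi):=A^0(y,t)\sqrt{1+|(I+t\,\mathrm d\nu_y)^{-1}\xi|^2},
\]
so that
\begin{align}
N(u)&=\int_{D_{-a}}f\rho\d x+\int_\Sigma\Big[\int_{-a}^{u}(f\rho)(\Psi(y,t))A^0(y,t)\d t+\kappa\rho(\Psi(y,u))A(y,u,\nabla u)\Big]\d y,\label{eq:N}\\
N'(u)\varphi&=\int_\Sigma\Big[\rho\,(fA^0+\kappa A_t)\varphi+\kappa\rho\,A_\xi\cdot\nabla\varphi+\kappa(\nu\cdot\nabla\rho)A\varphi\Big]\d y.\label{eq:dN}
\end{align}
In \eqref{eq:dN}, the functions $f,\rho,\nabla\rho$ are evaluated at $\Psi(y,u(y))$, and the elements at $(y,u,\nabla u)$. The same formulas with $f=1$ and $\kappa=0$ give $Z$ and $Z'$. Let $\nabla J(u)\in H$ be the Riesz representative of $(N'(u)-J(u)Z'(u))/Z(u)$. On $U$, we have $c\le Z\le C$, $0\le J\le C$ and $\|\nabla J\|\le C$.

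The set $U$ is compact for uniform convergence and weakly compact in $H$, and $A$ is convex in $\xi$. Hence $J$ attains its minimum over all charts at some $u^*$, and $J_*:=J(u^*)\le\Phi(V)$.

\begin{proposition}\label{prop:margin}
There are constants $0<c_0\le\Lambda$ such that, for all $V\in\cV$ and all $u,v\in U$ in a common chart,
\begin{equation}\label{eq:garding}
\frac{c_0}2\|v-u\|^2-\frac\Lambda2\|v-u\|_2^2\le J(v)-J(u)-\langle\nabla J(u),v-u\rangle\le\frac\Lambda2\|v-u\|^2.
\end{equation}
Consequently,
\begin{equation}\label{eq:margin}
\|v-u\|^2\le C\big(J(u)+J(v)-2J_*+\|v-u\|_2^2\big).
\end{equation}
\end{proposition}

\begin{proof}
On $\{|t|\le a,|\xi|\le1\}$, the integrand in \eqref{eq:N} has uniformly Lipschitz derivatives in $(t,\xi)$, and its Hessian in $\xi$ is at least $cI$. Put $\varphi=v-u$. Along $s\mapsto u+s\varphi$, the functions $N,Z,J$ are therefore $C^{1,1}$, and their derivatives satisfy almost everywhere
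\begin{gather*}
c\|\varphi\|^2-C\|\varphi\|_2\|\varphi\|\le\ddot N\le C\|\varphi\|^2,\\
|\ddot Z|\le C\|\varphi\|_2^2,\qquad|\dot Z|\le C\|\varphi\|_2,\qquad|\dot J|\le C\|\varphi\|.
\end{gather*}
As $Z\ddot J=\ddot N-J\ddot Z-2\dot J\dot Z$, the function $\ddot J$ obeys bounds of the same form as $\ddot N$. Young's inequality and Taylor's formula give \eqref{eq:garding}. For \eqref{eq:margin}, expand $J(u)$ and $J(v)$ around $(u+v)/2$, add the two lower bounds, and use $J((u+v)/2)\ge J_*$.
\end{proof}

G\aa rding-type inequalities for second variations are familiar in shape optimisation, see \cite{DL}. What matters here is that \eqref{eq:garding} holds on all of $U$, with constants independent of $V$.

\subsection{Finite-sample analysis for cost and shape gradient estimation}

An \emph{observation domain} $O$ is either $\R^d$, meaning that there is no reflection, or a smooth $\Gamma_0$-regular element of $\cD$. Given $O$, we normalise $\rho:=\e^{-V}/\int_O\e^{-V}$ and let $\mu$ be the probability measure on $O$ with density $\rho$. The process in $O$ is $\mu$-reversible with Dirichlet form $\cE(\psi)=\mu(|\nabla\psi|^2)$, and
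\begin{equation}\label{eq:poinc}
c\le\rho\le C\text{ on }B_R,\qquad\|\rho\|_{C^{\beta+1}(B_R)}\le C,\qquad\operatorname{Var}_\mu(\psi)\le C\cE(\psi).
\end{equation}
For bounded $O$, the last bound follows from \eqref{eq:reg} by Cheeger's inequality.

An \emph{episode of length $n$} in $O$ starts at a point of $\overline B_{r/2}$, runs for time $1+n$, and continues for a waiting time $\zeta$ until the process is again in $\overline B_{r/2}$. It yields the occupation measure $\hat\mu(g):=n^{-1}\int_1^{1+n}g(X_t)\d t$. Put
\[
\sigma(g):=\sup\{\mu(g\psi):\ \mu(\psi)=0,\ \cE(\psi)\le1\}.
\]
As in \cite{CDS}, we work with moments of all orders. The next lemma is a version of the deviation bounds of Wu \cite{Wu} and Lezaud \cite{Lez}.

\begin{lemma}\label{lem:mom}
For $p,m\ge1$, an episode of length $pm$ and any bounded measurable $g$,
\[
\|\hat\mu(g)-\mu(g)\|_{L^p(\P)}\le C\Big(\frac{\sigma(g)}{\sqrt m}+\frac{\|g\|_\infty}m\Big),\qquad\P(\zeta>t)\le C\e^{-ct}\quad(t\ge0).
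\]
\end{lemma}

From it, we derive the central statistical result. The domain $D_u$ in this result is allowed to protrude from $O$, which will be essential in Section \ref{sec:cum}.

\begin{proposition}\label{prop:est}
There is a constant $m_{\min}$ with the following property. Let $u,v\in U$ with $D_v\subset O$, let $p\ge2$ and $m\ge m_{\min}$. From an episode of length $pm$ in $O$, one can construct estimators $\hat J(u)\in\R$ and $\hat g(u)\in H$ such that, for all $V\in\cV$,
\[
\big\|\hat J(u)-J(u)\big\|_{L^p(\P)}+\big\|\hat g(u)-\nabla J(u)\big\|^2_{L^p(\P;H)}\le C\big(m^{-\alpha}+\|u-v\|_2^2\big).
\]
\end{proposition}

Both proofs are in Appendix \ref{app}. The estimators use kernels supported inside $D_v$. The delicate term is $\nu\cdot\nabla\rho$ in \eqref{eq:dN}, for which every frequency band on $\Sigma$ receives its own bandwidth.

\subsection{Upper bound on the simple regret by peeling}

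Let $\cK\colon H\to H$ be defined by $\langle\cK\varphi,\psi\rangle=\langle\varphi,\psi\rangle_2$. This operator is compact and has norm at most one. Set
\[
\theta:=\sqrt{1-\frac{c_0}{4\Lambda}},\qquad q:=\frac{1+\theta}2,\qquad\delta_0:=\frac{\Lambda(1-\theta)}2,
\]
and note that $3/4\le\theta^2<q^2<1$. For $u\in U$ and $g\in H$, let $\mathsf T(u,g)$ be the projection in $H$ of $u-g/(4\Lambda)$ onto $U$.

\begin{lemma}\label{lem:step}
Let $u^+=\mathsf T(u,g)$ and $\ep>0$.
\begin{enumerate}\itemsep0pt
\item[(a)] $J(u^+)\le J(u)+\|g-\nabla J(u)\|^2/(4\Lambda)$.
\item[(b)] Suppose that $u$ belongs to the chart of $u^*$, that $\|u-u^*\|\le\ep$, and that
\[\|g-\nabla J(u)-\Lambda\cK(u-u^*)\|\le2\delta_0\ep.\]
Then $\|u^+-u^*\|\le q\ep$ and $J(u^+)-J_*\le3\Lambda q^2\ep^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $u^+$ minimises $Q(v):=\langle g,v-u\rangle+2\Lambda\|v-u\|^2$ over $U$, so
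\begin{equation}\label{eq:three}
Q(u^+)+2\Lambda\|v-u^+\|^2\le Q(v),\qquad v\in U.
\end{equation}
In particular $Q(u^+)\le0$, and \eqref{eq:garding} gives
\[
J(u^+)\le J(u)+\|g-\nabla J(u)\|\|u^+-u\|-\Lambda\|u^+-u\|^2.
\]
This implies (a).

For (b), let $G(v):=J(v)+\frac\Lambda2\|v-u^*\|_2^2$. By \eqref{eq:garding}, the remainder in its first-order expansion at $u$ lies between $\frac{c_0}2\|v-u\|^2$ and $\Lambda\|v-u\|^2$. By assumption, $e:=g-\nabla G(u)$ has norm at most $2\delta_0\ep$. With $x:=\|u^+-u^*\|$, inequality \eqref{eq:three} for $v=u^*$ yields
\begin{align*}
J(u^+)\le G(u^+)&\le G(u)+Q(u^+)-\langle e,u^+-u\rangle\\
&\le G(u)+\langle\nabla G(u),u^*-u\rangle+2\Lambda\|u-u^*\|^2-2\Lambda x^2+\langle e,u^*-u^+\rangle\\
&\le J_*+2\Lambda\theta^2\ep^2-2\Lambda x^2+\Lambda(1-\theta)\ep x.
\end{align*}
Since $J(u^+)\ge J_*$, we get $x\le\theta\ep+(1-\theta)\ep/2=q\ep$. The same display then gives the bound on $J(u^+)$, because $\theta\le q$ and $1-\theta\le q$.
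\end{proof}

The correction $\Lambda\cK(u-u^*)$ is unknown, but after division by $\ep$ it lies in the relatively compact set $\{\Lambda\cK\varphi:\|\varphi\|\le1\}$. In each chart, we fix a finite $\delta_0$-net $\mathcal N$ contained in this set and try all its elements. Searching only over the few non-convex directions is an idea from indefinite quadratic programming \cite{Vav}. We combine it with successive elimination \cite{EMM}.

Choose a constant $\ep_0$ with $\|u\|\le\ep_0$ and $J(u)\le3\Lambda\ep_0^2$ for all $V\in\cV$ and all $u$ in all charts. Put $\ep_k:=\ep_0q^k$ and $m_k:=C_1\ep_k^{-2/\alpha}$. The constants $C_1$ and $\eta>0$ are fixed in the next proposition. A \emph{run} with $K$ phases and parameter $p$ starts from the set $S_0$ of the zero functions of all charts. Phase $k=0,\dots,K-1$ has three steps.
\begin{enumerate}
\item \emph{Estimate.} For each chart that contains elements of $S_k$, choose an observation domain $O$ such that each of these elements $u$ admits
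\begin{equation}\label{eq:cover}
v\in U\quad\text{with}\quad D_v\subset O\quad\text{and}\quad\|u-v\|_2\le\eta\ep_k.
\end{equation}
Perform one episode of length $pm_k$ in $O$, and compute $\hat J(u)$ and $\hat g(u)$ for all these $u$.
\item \emph{Eliminate.} Keep those $u\in S_k$ for which $\hat J(u)\le\min_{S_k}\hat J+5\Lambda\ep_k^2$.
\item \emph{Branch.} Let $S_{k+1}$ consist of all $\mathsf T(u,\hat g(u)+\ep_kz)$ with $u$ kept and $z\in\mathcal N$.
\end{enumerate}

\begin{proposition}\label{prop:run}
There are constants $C_1,C_2,\eta>0$ such that the following holds for all $V\in\cV$, $K\ge1$, $\delta\in(0,1)$ and $p=C_2K+\log(1/\delta)$. With probability at least $1-\delta$,
\begin{equation}\label{eq:inv}
J(u)-J_*\le15\Lambda\ep_k^2\qquad\text{for all }u\in S_k
\end{equation}
holds for every $k=0,\dots,K$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:est} conditionally on the past of an episode, followed by Markov's inequality. If $C_1$ is large and $\eta$ is small, then each $u\in S_k$ satisfies
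\begin{equation}\label{eq:acc}
|\hat J(u)-J(u)|\le\Lambda\ep_k^2,\qquad\|\hat g(u)-\nabla J(u)\|\le\delta_0\ep_k
\end{equation}
with conditional probability at least $1-2\e^{-p}$. Since $|S_k|\le C^{k+1}$, a large $C_2$ ensures that all these bounds hold simultaneously with probability at least $1-\delta$.

On this event, we prove by induction both \eqref{eq:inv} and the existence of some $u_k\in S_k$ in the chart of $u^*$ with
\[
\|u_k-u^*\|\le\ep_k,\qquad J(u_k)-J_*\le3\Lambda\ep_k^2.
\]
For $k=0$, this is the choice of $\ep_0$. In phase $k$, we have
\[
J_*-\Lambda\ep_k^2\le\min_{S_k}\hat J\le\hat J(u_k)\le J_*+4\Lambda\ep_k^2.
\]
Thus $u_k$ is kept, and every kept $u$ satisfies $J(u)\le J_*+10\Lambda\ep_k^2$. Each direction used in the third step differs from $\nabla J(u)$ by at most $(\delta_0+\Lambda)\ep_k\le2\Lambda\ep_k$. By Lemma \ref{lem:step}(a), $J-J_*\le11\Lambda\ep_k^2\le15\Lambda\ep_{k+1}^2$ on $S_{k+1}$. Finally, some $z\in\mathcal N$ satisfies $\|\ep_kz-\Lambda\cK(u_k-u^*)\|\le\delta_0\ep_k$. By Lemma \ref{lem:step}(b), the corresponding element of $S_{k+1}$ can serve as $u_{k+1}$.
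\end{proof}

We obtain a uniform PAC bound and, from it, the rate in expectation.

\begin{theorem}\label{thm:upsimple}
Let $\ep,\delta\in(0,1/2)$ and $T\ge C\ep^{-1/\alpha}\log(1/(\ep\delta))$. There is an estimator $\hat D_T\in\cD$, based on the uncontrolled path up to time $T$, such that
\[
\sup_{V\in\cV}\P_V\big(J_V(\hat D_T)-\Phi(V)>\ep\big)\le\delta.
\]
Moreover, for every $T\ge2$, there is an estimator with
\[
\sup_{V\in\cV}\E_V\big[J_V(\hat D_T)-\Phi(V)\big]\le C(\log T/T)^\alpha.
\]
\end{theorem}

\begin{proof}
Let $K\ge1$ be minimal with $16\Lambda\ep_K^2\le\ep$, so that $K\le C\log(1/\ep)$. Perform a run with $p=C_2K+\log(2/\delta)$, $O=\R^d$ and $v=u$. Pick any $u\in S_K$. By Lemma \ref{lem:atlas}(c) and $\|\nabla J\|\le C$, we can choose a smooth $\tilde u\in U$ with $J(\tilde u)\le J(u)+\Lambda\ep_K^2$ for all $V$. Return $D_{\tilde u}$ if the run has ended by time $T$, and $B_r$ otherwise.

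Apart from waiting, the run takes time at most $Cp\ep^{-1/\alpha}$. By Lemma \ref{lem:mom}, its at most $CK$ waiting times add up to at most $CKp\le Cp\ep^{-1/\alpha}$ with probability at least $1-\delta/2$. Proposition \ref{prop:run} and $J_*\le\Phi(V)$ now give the first claim. Since $J(\hat D_T)\le C$ always holds, the second follows by taking $\delta=\ep$ equal to a large multiple of $(\log T/T)^\alpha$. It is trivial if this number is at least $1/2$.
\end{proof}

\section{Lower bounds for the simple regret}\label{sec:low}

Throughout this section, $f(x)=f_0(|x|)$ with $f_0$ smooth on $(0,\infty)$. A lower bound has to control the cost of every domain an estimator might return. We achieve this by perturbing a potential for which $z(x):=x/|x|$ is a calibration, so that all centred balls in $\cD$ are optimal.

\begin{lemma}\label{lem:cal}
There are a smooth radial $V_0$ and constants $\lambda,\mathbf C_0>0$ with the following property. Let $\psi$ be smooth, zero on $B_r$ and constant outside $B_R$, with $\|\psi\|_{C^{\beta+1}}\le1/2$. Then $V_\psi:=V_0-\log(1+\psi)$ belongs to $\cV(\beta,\mathbf C_0)$. With $\rho_\psi:=\e^{-V_\psi}$ and $Z_\psi(D):=\int_D\rho_\psi$, every $D\in\cD$ satisfies
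\begin{equation}\label{eq:cal}
F_\psi(D):=\kappa^{-1}Z_\psi(D)\big(J_{V_\psi}(D)-\lambda\big)=\int_{\partial D}(1-z\cdot\nu)\rho_\psi+\int_D\rho_0\,z\cdot\nabla\psi.
\end{equation}
\end{lemma}

\begin{proof}
Take smooth cutoffs $\chi$, equal to one on $[r,R]$ and supported in $(r/2,R+1)$, and $\tilde\chi$, equal to zero on $[0,R]$ and to one on $[R+1,\infty)$. For $\lambda\ge0$, put
\[
V^\lambda(x):=\chi(|x|)\int_r^{|x|}\Big(\frac{f_0(s)-\lambda}\kappa+\frac{d-1}s\Big)\d s+\tilde\chi(|x|)|x|^2.
\]
This potential vanishes on $B_{r/2}$ and on $\partial B_r$. Hence the continuous positive function $\lambda\mapsto J_{V^\lambda}(B_r)$ is bounded, and it has a fixed point $\lambda$. Let $V_0:=V^\lambda$. Each $V_\psi$ is a uniformly bounded perturbation of $|x|^2$, and bounded perturbations change the Poincar\'e constant by a bounded factor \cite{BGL}. This gives $V_\psi\in\cV(\beta,\mathbf C_0)$. On $\{r\le|x|\le R\}$,
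\[
\dv(\rho_\psi z)=\kappa^{-1}(\lambda-f)\rho_\psi+\rho_0\,z\cdot\nabla\psi.
\]
Integrating over $D\setminus B_r$ and using $F_\psi(B_r)=0$ yields \eqref{eq:cal}.
\end{proof}

With a view to Section \ref{sec:cum}, we allow the data to be collected under control. A \emph{strategy} is a piecewise constant process $(D_t)$ of smooth domains in $\cD$ that switches at stopping times, and only to domains containing the current state. It is adapted to the filtration $(\mathcal F_t)$ generated by the controlled path and by independent randomisation. For two of the above potentials, Girsanov's theorem shows that the laws of the observations up to time $T$ satisfy
\begin{equation}\label{eq:KL}
\KL(\P_V,\P_{V'})=\frac14\,\E_V\int_0^T|\nabla V-\nabla V'|^2(X_t)\d t.
\end{equation}

\begin{theorem}\label{thm:low}
Let $\mathbf C\ge\mathbf C_0$ and $C_*>0$. There is $c>0$ such that, for all large $T$, there is a finitely supported prior $\pi_T$ on $\cV$ with the following property. Suppose that $X$ is uncontrolled, or is controlled by a strategy with $\sup_{V\in\cV}\E_VL_T\le C_*T$. Then every $\mathcal F_T$-measurable $\hat D\in\cD$ satisfies
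\[
\int\E_V\big[J_V(\hat D)-\Phi(V)\big]\,\pi_T(\mathrm dV)\ge cT^{-\alpha}.
\]
\end{theorem}

\begin{proof}
We construct one prior for each exponent in \eqref{eq:alpha}, following the two-point method and Assouad's method \cite{Tsy}. Constants may now depend on $C_*$.

\medskip\noindent\emph{Step 1: the rate $T^{-1/2}$.}
Let $w$ be smooth and nondecreasing, with $w=0$ on $[0,r+\tau]$ and $w=1$ on $[R-\tau,\infty)$. Take $\psi_\pm(x)=\pm\delta w(|x|)$ for small $\delta>0$, and put
\[
\Upsilon(D):=\frac{\kappa}{Z_0(D)}\int_D\rho_0(x)w'(|x|)\d x\in[0,C].
\]
By \eqref{eq:cal}, $J_\pm(D)\ge\lambda\pm\delta\Upsilon(D)-C\delta^2$ for all $D\in\cD$. The same identity for the balls $B_{r+\tau},B_{R-\tau}\in\Theta$ gives $\Phi(V_+)\le\lambda$ and $\Phi(V_-)\le\lambda-c\delta$. The two expected regrets therefore add up to at least
\[
c\delta-\delta\,\big|\E_+\Upsilon(\hat D)-\E_-\Upsilon(\hat D)\big|-C\delta^2\ge\delta\big(c-C\delta\sqrt T-C\delta\big),
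\]
by Pinsker's inequality and \eqref{eq:KL}. It remains to let $\delta$ be a small multiple of $T^{-1/2}$.

\medskip\noindent\emph{Step 2: hypotheses for the second rate.}
Let $h:=T^{-1/(2\beta+d)}$, $s_0:=(r+R)/2$ and $\ep:=\gamma h^{\beta+1}$. The constant $\gamma\in(0,1)$ is chosen last, and $c,C$ do not depend on it. Write $x=sy$, with $y$ in the unit sphere $\mathbb S$. Choose $I\asymp h^{1-d}$ disjoint caps of radius $h$ in $\mathbb S$, and smooth functions $\varphi_i$ compactly supported in them, with $\|\varphi_i\|_{C^k}\le C(k)h^{-k}$ and $\int_{\mathbb S}|\nabla\varphi_i|^2\asymp h^{d-3}$. Let now $w\in C_c^\infty(-1,1)$ satisfy $w(t)=t$ for $|t|\le1/2$. For $\omega\in[-1,1]^I$, define $\varphi_\omega:=\sum_i\omega_i\varphi_i$ and
\begin{align*}
\psi_\omega(sy)&:=-\ep h^2\,w\Big(\frac{s-s_0}h\Big)\Delta_{\mathbb S}\varphi_\omega(y),\\
Y_\omega(sy)&:=-\ep h\,s\rho_0(s)\,w'\Big(\frac{s-s_0}h\Big)\nabla_{\mathbb S}\varphi_\omega(y).
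\end{align*}
Derivatives of $\psi_\omega$ of order $k$ are bounded by $C(k)\gamma h^{\beta+1-k}$. Hence $\|\psi_\omega\|_{C^{\beta+1}}\le C\gamma$, and Lemma \ref{lem:cal} applies for small $\gamma$. We replace the index $\psi_\omega$ by $\omega$. Under the prior, $\omega$ is uniform on $\{-1,1\}^I$.

\medskip\noindent\emph{Step 3: knowing $\omega$ gains $c\ep^2$.}
For $\omega\in\{-1,1\}^I$ and a constant $b\in(0,1)$, let
\[
u_\omega:=-b\ep h\varphi_\omega,\qquad D_\omega:=\{sy:0\le s<s_0+u_\omega(y)\}.
\]
We have $\|u_\omega\|_{C^2}\le Ch^\beta$ and $r+\tau<s_0<R-\tau$. For large $T$, it follows that $D_\omega\in\Theta$ and $|u_\omega|\le h/2$. The first term in \eqref{eq:cal} is at most $C\int_{\mathbb S}|\nabla u_\omega|^2\le Cb^2\ep^2$. In the second term, the ball $B_{s_0}$ contributes nothing, because $\int_{\mathbb S}\Delta_{\mathbb S}\varphi_\omega=0$. With $c_1:=\rho_0(s_0)s_0^{d-1}$, this term thus equals
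\[
-\ep h\int_{\mathbb S}\Delta_{\mathbb S}\varphi_\omega\,\big(c_1u_\omega+O(u_\omega^2)\big)=-c_1b\ep^2h^2\int_{\mathbb S}|\nabla\varphi_\omega|^2+O(b^2\ep^3h).
\]
As $h^2\int_{\mathbb S}|\nabla\varphi_\omega|^2\asymp1$, a sufficiently small fixed $b$ gives
\begin{equation}\label{eq:oracle}
\Phi(V_\omega)\le J_\omega(D_\omega)\le\lambda-c\ep^2.
\end{equation}

\medskip\noindent\emph{Step 4: a bound for arbitrary domains.}
Let $D\in\cD$, $\omega\in[-1,1]^I$ and $\mathsf E(D):=\int_{\partial D}(1-z\cdot\nu)\ge0$. The field $Y_\omega$ is orthogonal to $z$ and satisfies $\dv Y_\omega=\rho_0\,z\cdot\nabla\psi_\omega$. Therefore,
\[
F_\omega(D)=\int_{\partial D}\big[(1-z\cdot\nu)\rho_\omega+Y_\omega\cdot(\nu-z)\big],\qquad\text{where }|\nu-z|^2=2(1-z\cdot\nu).
\]
Choose smooth $\chi_i\colon\mathbb S\to[0,1]$ that are supported in the $i$-th cap and equal to one on the support of $\varphi_i$. With $\Xi(sy):=\sum_i\omega_i^2\chi_i(y)\in[0,1]$, we have $|Y_\omega|^2\le C\ep^2\Xi$. By the divergence theorem,
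\begin{align*}
\int_{\partial D}\Xi\le\mathsf E(D)+\int_{\partial D}\Xi\,z\cdot\nu
&=\mathsf E(D)+\int_{\partial B_r}\Xi+\int_{D\setminus B_r}\frac{d-1}{|x|}\,\Xi\\
&\le\mathsf E(D)+C|\omega|^2/I.
\end{align*}
For small $\ep$, Young's inequality now gives
\begin{equation}\label{eq:Flow}
F_\omega(D)\ge c\,\mathsf E(D)-C\ep^2|\omega|^2/I,\qquad|F_\omega(D)|\le C\big(\mathsf E(D)+\ep^2\big).
\end{equation}
Let $\bar\omega$ be the posterior mean of $\omega$ given $\mathcal F_T$. The map $\omega\mapsto F_\omega(D)$ is affine, and $|1/Z_\omega(D)-1/Z_0(D)|\le C\ep$. Hence, under the joint law and for large $T$, \eqref{eq:Flow} implies
\begin{equation}\label{eq:post}
\E\big[J_\omega(\hat D)-\lambda\,\big|\,\mathcal F_T\big]\ge\frac{\kappa F_{\bar\omega}(\hat D)}{Z_0(\hat D)}-C\ep\big(\mathsf E(\hat D)+\ep^2\big)\ge-C\ep^2\Big(\frac{|\bar\omega|^2}I+\ep\Big).
\end{equation}

\medskip\noindent\emph{Step 5: the data say little about $\omega$.}
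Let $\mathcal A:=\{x:||x|-s_0|\le h\}$. There is a smooth radial function $\phi$, constant on $B_r$ and outside $B_R$, whose profile satisfies $|\phi'|\le C$ and $\phi''\ge h^{-1}\mathbf 1_{[s_0-h,s_0+h]}-C$. Then $\cL\phi\ge h^{-1}\mathbf 1_{\mathcal A}-C$, and It\^o's formula yields
\[
\E_\omega\int_0^T\mathbf 1_{\mathcal A}(X_t)\d t\le Ch(1+T+\E_\omega L_T)\le ChT.
\]
Let $\omega^i$ be $\omega$ with the $i$-th sign reversed. The fields $\nabla V_\omega-\nabla V_{\omega^i}$, $i\le I$, are bounded by $C\gamma h^\beta$ and have disjoint supports in $\mathcal A$. By \eqref{eq:KL},
\[
\frac1I\sum_i\KL(\P_\omega,\P_{\omega^i})\le Ch^{d-1}\gamma^2h^{2\beta}\,hT=C\gamma^2.
\]
Now $\E|\bar\omega_i|$ is the total variation distance between the laws of the data given $\omega_i=1$ and given $\omega_i=-1$. It is therefore at most the prior mean of $\TV(\P_\omega,\P_{\omega^i})$. Since $\bar\omega_i^2\le|\bar\omega_i|$, the inequalities of Pinsker and Jensen give $\E|\bar\omega|^2/I\le C\gamma$. By \eqref{eq:oracle} and \eqref{eq:post}, the Bayes regret is at least $\ep^2(c-C\gamma-C\ep)$. For a small fixed $\gamma$, this is of order $h^{2\beta+2}=T^{-(2\beta+2)/(2\beta+d)}$.
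\end{proof}

\section{Consequences for the cumulative regret}\label{sec:cum}

The functional \eqref{eq:J} describes the cost of a domain only if the process has time to equilibrate in it. This motivates the following class of strategies.

\begin{definition}\label{def:epi}
A strategy is \emph{$\Gamma$-episodic} if all its domains are $\Gamma$-regular and if, for every $T$, it switches at most $\Gamma(1+T)^{1/3}$ times up to time $T$.
\end{definition}

The exponent $1/3$ could be replaced by any number in $(0,1/2)$. The link between actual and ergodic costs is provided by the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cost}
If a strategy uses $\Gamma$-regular domains and switches at most $n$ times up to time $T$, then, for all $V\in\cV$,
\[
\Big|\mathcal R_T(V)-\E_V\int_0^T\big(J_V(D_t)-\Phi(V)\big)\d t\Big|\le C(1+n).
\]
\end{lemma}

\subsection{Upper bound on the cumulative regret}

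To perform a run while controlling, we need an observation domain that satisfies \eqref{eq:cover} and is itself nearly optimal. When actions are totally ordered, one can play the largest remaining candidate, as is done in inventory control \cite{YLS}. Domains are not totally ordered. The classical submodularity of the perimeter shows that excess costs at most add up under unions, but there may be polynomially many candidates in $1/\ep_k$. The margin inequality reduces the number needed to a power of a logarithm.

\begin{proposition}\label{prop:cover}
Let $0<\ep\le\ep_0$, and let $S\subset U$ be finite and nonempty. Without knowledge of $V$, one can construct a smooth $\bar u\in U$ with $\|(u-\bar u)_+\|_2\le\eta\ep$ for all $u\in S$, such that, for every $V\in\cV$,
\[
\max_{u\in S}J(u)-J_*\le15\Lambda\ep^2\quad\Longrightarrow\quad J(\bar u)-J_*\le C\ep^2\log^d(\e+1/\ep).
\]
\end{proposition}

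\begin{proof}
We select elements greedily. Take any $u_1\in S$. Given $M_j:=u_1\vee\dots\vee u_j$, let
\[
g_j:=\max_{u\in S}\|(u-M_j)_+\|_2,
\]
and let $u_{j+1}$ attain this maximum. The sequence $(g_j)$ is nonincreasing and eventually zero. Let $\bar\jmath$ be the first index with $g_{\bar\jmath}\le\eta\ep/2$, and choose a smooth $\bar u\in U$ with $\|\bar u-M_{\bar\jmath}\|\le\min\{\eta\ep/2,\ep^2\}$. This gives the first property.

Suppose now that $J-J_*\le15\Lambda\ep^2$ on $S$. The functional $F:=N-J_*Z$ is nonnegative on $U$ and comparable to $J-J_*$. By \eqref{eq:N}, it satisfies $F(u\vee v)+F(u\wedge v)=F(u)+F(v)$, and hence $F(u\vee v)\le F(u)+F(v)$. It follows that
\begin{equation}\label{eq:union}
J(M_j)-J_*\le Cj\ep^2,\qquad J(u\vee M_j)-J_*\le Cj\ep^2\quad(u\in S).
\end{equation}
As $\|\nabla J\|\le C$, it suffices to prove $\bar\jmath\le C\ell^d$, where $\ell:=\log(\e+1/\ep)$.

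The margin inequality \eqref{eq:margin} for $M_j$ and $u\vee M_j$, together with \eqref{eq:union}, gives
\[
\|(u-M_j)_+\|^2\le C(j\ep^2+g_j^2),\qquad u\in S.
\]
For $i\ge1$, the function $M_{j+i}-M_j$ is a sum of $i$ nonnegative increments, each of $L^2$ norm at least $g_{j+i}$. It is also the maximum of the functions $(u_{j+l}-M_j)_+$, $1\le l\le i$. Since $H$ embeds into $L^s(\Sigma)$ for $s=2d/(d-1)$, we obtain
\[
ig_{j+i}^2\le\|M_{j+i}-M_j\|_2^2\le C\Big(\sum_{l=1}^i\|(u_{j+l}-M_j)_+\|_{L^s}^s\Big)^{2/s}\le Ci^{1-1/d}(j\ep^2+g_j^2).
\]
In other words, for a constant $C_3$,
\begin{equation}\label{eq:rec}
g_{j+i}^2\le C_3\,i^{-1/d}(j\ep^2+g_j^2),\qquad i,j\ge1.
\end{equation}
Let $i_0:=\lceil(2C_3)^d\rceil$. Induction on $l$ shows that $g_{1+li_0}^2\le2^{-l}g_1^2+(1+li_0)\ep^2$. Because $g_1\le C$, there is an index $j\le C\ell$ with $g_j^2\le C\ell\ep^2$. One more application of \eqref{eq:rec}, with $i$ a large multiple of $\ell^d$, gives $g_{j+i}\le\eta\ep/2$.
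\end{proof}

\begin{theorem}\label{thm:upcum}
For a sufficiently large constant $\Gamma$, there is a $\Gamma$-episodic strategy, independent of the horizon, such that, for all $T\ge2$,
\[
\sup_{V\in\cV}\mathcal R_T(V)\le CT^{1-\alpha}(\log T)^{d+\alpha}.
\]
It switches at most $C\log^2T$ times up to time $T$.
\end{theorem}

\begin{proof}
Perform runs with $K=1,2,\dots$ phases one after another, where run $K$ uses $\delta=q^{2K}$ in Proposition \ref{prop:run}, so that $p\asymp K$. In phase $k$, apply Proposition \ref{prop:cover} with $\ep=\ep_k$ to the elements of $S_k$ in the current chart, and reflect in $O=D_{\bar u}$. Then \eqref{eq:cover} holds with $v=u\wedge\bar u$. Switches take place in $\overline B_{r/2}$, which is contained in every domain.

Run $K$ lasts at least $cKq^{-2K/\alpha}$. Hence the number of runs begun by time $T$ is bounded by a deterministic $\bar K$ with
\begin{equation}\label{eq:Kbar}
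\bar Kq^{-2\bar K/\alpha}\le CT.
\end{equation}
In particular, $\bar K\le C\log T$, and there are at most $C\log^2T$ switches.

Given its past, an episode in phase $k$ of run $K$ has expected duration at most $CKm_k$, by Lemma \ref{lem:mom}. Its domain is determined by that past. It satisfies $J(O)-J_*\le CK^d\ep_k^2$ if \eqref{eq:inv} holds for this $k$. Otherwise $J(O)-J_*\le C$, and this case has probability at most $q^{2K}\le C\ep_k^2$. As $J(D_t)\ge J_*$ at all times, we may extend the time integral to the end of run $\bar K$, and obtain
\begin{align*}
\E_V\int_0^T\big(J(D_t)-J_*\big)\d t&\le C\sum_{K\le\bar K}K^{d+1}\sum_{k<K}\ep_k^{2-2/\alpha}\\
&\le C\bar K^{d+1}\big(q^{-2\bar K/\alpha}\big)^{1-\alpha}\le C\bar K^{d+\alpha}T^{1-\alpha},
\end{align*}
where the last step uses \eqref{eq:Kbar}. Lemma \ref{lem:cost} and $J_*\le\Phi(V)$ complete the proof.
\end{proof}

\subsection{Lower bound for the cumulative regret}

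\begin{theorem}\label{thm:lowcum}
Let $f$ be as in Section \ref{sec:low}, and let $\mathbf C\ge\mathbf C_0$ and $\Gamma>0$. There is $c>0$ such that, for all large $T$, every $\Gamma$-episodic strategy satisfies
\[
\sup_{V\in\cV}\mathcal R_T(V)\ge cT^{1-\alpha}.
\]
\end{theorem}

\begin{proof}
Taking $\psi=1$ in \eqref{eq:reg} bounds the perimeter of $D_t$, so $J_V(D_t)\le C$. Lemma \ref{lem:cost} and $f\ge0$ then give $\E_VL_T\le CT$. Thus Theorem \ref{thm:low} applies to $\hat D=D_t$ for each $t\le T$, always with the same prior. Integrating over $t$ and using Lemma \ref{lem:cost} again, we find
\[
\int\mathcal R_T(V)\,\pi_T(\mathrm dV)\ge cT^{1-\alpha}-C(1+T)^{1/3}.
\]
The claim follows because $1-\alpha\ge1/2$.
\end{proof}

\section{Concluding remarks}\label{sec:fin}

The two exponents in \eqref{eq:alpha} reflect two separate tasks. Deciding between well-separated domains of almost equal cost produces the rate $T^{-1/2}$. Adjusting the fine structure of the boundary produces the square of the invariant density rate, which dominates only if $d>2\beta+4$.

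Knowledge of $\tau$ is not essential. Suppose that $V\in\cV$ admits an optimal $C^2$ domain $D^*$ with $\overline B_r\subset D^*$ and $\overline{D^*}\subset B_R$. Then $D^*\in\Theta$ for all small $\tau$, and $\tau$ enters our upper bounds only through the constants. For horizon $T$, one may therefore use a value $\tau_T$ that decreases to zero sufficiently slowly. Both upper bounds then hold for large $T$ relative to $J_V(D^*)$, with an additional factor that diverges as slowly as one wishes. We do not claim uniformity over optimal domains of arbitrarily small reach.

\paragraph{Future research}
Our upper and lower bounds differ by logarithmic factors, and we have not determined the exact powers. The procedure uses $\beta$ and $\mathbf C$, so adaptation remains to be studied. The same is true of the anisotropic classes of \cite{CHT} in dimensions $d\ge7$, where a Lipschitz drift no longer suffices for the parametric rate. The lower bounds use a potential with many optimal domains. An additional margin assumption in the remaining directions, as in \cite{CDS}, may therefore allow rates faster than $T^{-1/2}$ in low dimensions. Finally, a run examines only polynomially many candidates in $T$, but the exponent depends on the size of the net $\mathcal N$, and we make no claim of practical efficiency.

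\appendix
\section{Remaining proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:atlas}]
For $D\in\Theta$, let $s_D$ be the signed distance to $\partial D$, negative inside. It is $1$-Lipschitz. On $\{|s_D|\le\tau/2\}$, it is $C^2$ with $|\nabla s_D|=1$ and $|\nabla^2s_D|\le2/\tau$. Let $\delta>0$ be small. By the Arzel\`a--Ascoli theorem, there are finitely many $D_i\in\Theta$ such that each $s_D$ is within $\delta$ of some $s_{D_i}$, uniformly on $B_R$. Let $s$ be the mollification of this $s_{D_i}$ at scale $\delta$, and put $\Omega:=\{s<0\}$.

We have $|s-s_D|\le2\delta$ on $B_R$, and both Hessians are bounded by $2/\tau$ on $\{|s|\le\tau/3\}$. Taylor's formula with step $\sqrt\delta$ gives $|\nabla s-\nabla s_D|\le C\sqrt\delta$, and hence $|\nabla s|\ge1/2$, on $\{|s|\le\tau/4\}$. Thus $\Sigma=\{s=0\}$ is smooth, and Taylor's formula also gives $|\nu(y)\cdot(y'-y)|\le C|y'-y|^2$ for $y,y'\in\Sigma$. By \cite[Theorem 4.18]{Fed}, this inequality implies $\operatorname{reach}(\Sigma)\ge1/(2C)$. We can therefore choose $a$, independently of small $\delta$, such that $\Omega$ is a chart and
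\[
|\nabla s_D(\Psi(y,t))-\nu(y)|\le C(\sqrt\delta+a)\le1/4,\qquad|t|\le a.
\]
The function $s_D\circ\Psi$ then has $t$-derivative at least $3/4$, $y$-gradient of norm at most $1/2$, and modulus at most $2\delta$ at $t=0$. For $\delta<a/4$, its zero set is the graph of some $u\in U$. A point at which $s$ and $s_D$ differ in sign satisfies $|s|\le2\delta$, so it lies within distance $4\delta<a$ of $\Sigma$. Hence $D=D_u$.

For (a), send $\Psi(y,t)$ to $\Psi\big(y,t+(1+\frac t{2a})u(y)\big)$ for $-2a\le t\le0$, and leave the rest of $\Omega$ fixed. This map is uniformly bi-Lipschitz, and it also shows that the set $\Omega$ constructed above is connected. The inequalities \eqref{eq:reg} hold on $\Omega$ and are preserved, up to constants, by bi-Lipschitz maps.

For (b), the derivative of the projection onto $\Sigma$ has norm at most $2$ within distance $5a$ of $\Sigma$. A point $\Psi(y',t')$ of the ball therefore satisfies $t'\le u(y)-3h/4$ and $u(y')\ge u(y)-h/2$, so that $t'<u(y')$.

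For (c), let $-b\le0$ be a lower bound for the Ricci curvature of $\Sigma$. The heat semigroup satisfies $\|\nabla\e^{t\Delta}u\|_\infty\le\e^{bt}\|\nabla u\|_\infty$, see \cite{BGL}. Thus the smooth functions $\e^{-bt}\e^{t\Delta}u$ belong to $U$, and they converge to $u$ in $H$ as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Let $\mathsf p_t(x,y)$ be the symmetric transition density with respect to $\mu$, and let $x\in\overline B_{r/2}$. As a function of $(t,y)$, it is a nonnegative solution of $\partial_t\mathsf p=\cL\mathsf p$ on $(0,\infty)\times B_r$, where the drift is bounded. The interior parabolic Harnack inequality \cite{AS} gives
\[
\|\mathsf p_1(x,\cdot)\|_{L^2(\mu)}^2=\mathsf p_2(x,x)\le C\inf_{y\in B_{r/2}}\mathsf p_3(x,y)\le C/\mu(B_{r/2})\le C.
\]
By the Cauchy--Schwarz inequality, it suffices to prove both claims for the stationary process, with $2p$ in place of $p$.

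Assume without loss of generality that $\mu(g)=0$, and let $n=pm$. The Feynman--Kac formula and the variational formula for the top of the spectrum of $\cL+sg$ give
\[
\E_\mu\exp\Big(s\int_0^ng(X_t)\d t\Big)\le\exp\Big(n\sup_{\mu(\psi^2)=1}\big\{s\mu(g\psi^2)-\cE(\psi)\big\}\Big),\qquad s\in\R.
\]
Splitting $\psi$ into its mean and its centred part, we obtain from \eqref{eq:poinc} that
\[
|\mu(g\psi^2)|\le2\sigma(g)\cE(\psi)^{1/2}+C\|g\|_\infty\cE(\psi).
\]
Hence the supremum is at most $2s^2\sigma(g)^2$ whenever $2C|s|\|g\|_\infty\le1$. By Chernoff's bound, $|\hat\mu(g)|$ exceeds $C(\sigma(g)\sqrt{t/n}+\|g\|_\infty t/n)$ with probability at most $2\e^{-t}$. Integrating this tail proves the moment bound.

If $\psi$ vanishes on $\overline B_{r/2}$, then $\mu(B_{r/2})\mu(\psi^2)\le\operatorname{Var}_\mu(\psi)\le C\cE(\psi)$. The semigroup killed on $\overline B_{r/2}$ therefore has norm at most $\e^{-ct}$ on $L^2(\mu)$, which proves the bound on $\zeta$.
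\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Write $x(y):=\Psi(y,v(y))$, $w:=u-v$, and
\[
P_0(y):=\rho(x(y)),\qquad P_1(y):=\nu(y)\cdot\nabla\rho(x(y)).
\]
We choose $m_{\min}$ so large that all bandwidths below are at most $a$.

\medskip\noindent\emph{Step 1: one-sided kernel estimators.}
Fix a smooth function $\mathsf k$, compactly supported in the ball with centre $(0,\dots,0,-1)$ and radius $1/4$, with $\int\mathsf kQ=Q(0)$ for all polynomials $Q$ of degree at most $\beta+1$. A bump function times a suitable polynomial has this property. Let $\mathsf k_y$ be a rotation of $\mathsf k$, measurable in $y$, whose supporting ball is centred at $-\nu(y)$. For $h\le a$, the kernel $\mathsf k_{h,y}:=h^{-d}\mathsf k_y((\cdot-x(y))/h)$ is supported in $D_v\subset O$, by Lemma \ref{lem:atlas}(b). Define
\[
\hat P_{0,h}(y):=\hat\mu(\mathsf k_{h,y}),\qquad\hat P_{1,h}(y):=-\hat\mu\big(\nu(y)\cdot\nabla\mathsf k_{h,y}\big),
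\]
and let $P_{i,h}$ be the same expressions with $\mu$ in place of $\hat\mu$. We claim that, for $i\in\{0,1\}$, $y\in\Sigma$ and bounded $\varphi$,
\begin{align}
|P_{i,h}(y)-P_i(y)|&\le Ch^{\beta+1-i},\label{eq:bias}\\
\big\|\langle\hat P_{i,h}-P_{i,h},\varphi\rangle_2\big\|_{L^p(\P)}&\le C\Big(\frac{\|\varphi\|_2}{\sqrt{mh^i}}+\frac{\|\varphi\|_\infty}{mh^{1+i}}\Big),\label{eq:tested}\\
\big\|\hat P_{i,h}(y)-P_{i,h}(y)\big\|_{L^p(\P)}&\le C\Big(\frac1{\sqrt{mh^{d_i}}}+\frac1{mh^{d+i}}\Big).\label{eq:point}
\end{align}
Here $d_1:=d$, while $d_0:=d-2$ for $d\ge3$ and $d_0:=2$ for $d=2$. The gain of two dimensions in the variance of density estimators goes back to \cite{DR}.

The bound \eqref{eq:bias} follows from Taylor's formula, after an integration by parts if $i=1$. For the other two, we use Lemma \ref{lem:mom}. By \eqref{eq:poinc}, any $g$ supported in $D_v$ satisfies
\begin{equation}\label{eq:dual}
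\sigma(g)\le C\sup\Big\{\int g\psi\d x:\ \|\psi\|_{H^1(D_v)}\le1\Big\}.
\end{equation}
In particular, $\sigma(\dv G)\le C\|G\|_{L^2}$ for smooth fields $G$ with compact support in $D_v$. Taking $G=\nu(y)\mathsf k_{h,y}$ proves \eqref{eq:point} for $i=1$. For $i=0$ and $d\ge3$, Sobolev's inequality on $D_v$ gives $\sigma(\mathsf k_{h,y})\le C\|\mathsf k_{h,y}\|_{L^{2d/(d+2)}}\le Ch^{1-d/2}$. For $d=2$, we use $\sigma(\mathsf k_{h,y})\le C\|\mathsf k_{h,y}\|_{L^2}\le C/h$.

For \eqref{eq:tested}, observe that $\int|\mathsf k_{h,y}(x)|\d x\le C$ and $\int_\Sigma|\mathsf k_{h,y}(x)|\d y\le C/h$, because $\{y:|x-x(y)|\le2h\}$ has measure at most $Ch^{d-1}$. By Schur's test, the functions
\[
g:=\int_\Sigma\varphi(y)\mathsf k_{h,y}\d y,\qquad G:=\int_\Sigma\varphi(y)\nu(y)\mathsf k_{h,y}\d y
\]
have $L^2$ norm at most $Ch^{-1/2}\|\varphi\|_2$. Moreover, $\|g\|_\infty\le C\|\varphi\|_\infty/h$ and $\|\dv G\|_\infty\le C\|\varphi\|_\infty/h^2$. This settles the case $i=1$. The function $g$ is supported in the layer of $D_v$ within distance $2h$ of $\partial D_v$. On this layer, $\int\psi^2\le Ch\|\psi\|^2_{H^1(D_v)}$, by Lemma \ref{lem:atlas}(a) and the trace inequality on the parallel surfaces of $\Sigma$. So \eqref{eq:dual} gives $\sigma(g)\le C\|\varphi\|_2$, which settles the case $i=0$.

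\medskip\noindent\emph{Step 2: the cost.}
From now on, $A$ stands for the known bounded function $A(y,u,\nabla u)$. Since $\nabla\rho$ is Lipschitz, expanding $\rho$ around $x(y)$ in \eqref{eq:N} gives
\[
N(u)=\mu(f\mathbf 1_{D_v})+\langle P_0,\varphi_0\rangle_2+\langle P_1,\varphi_1\rangle_2+O(\|w\|_2^2),
\]
with the known bounded functions
\[
\varphi_0(y):=\int_{v(y)}^{u(y)}f(\Psi(y,t))A^0(y,t)\d t+\kappa A,\qquad\varphi_1:=\kappa Aw.
\]
Define $\hat N$ by dropping the remainder and substituting $\hat\mu$, $\hat P_{0,h}$ and $\hat P_{1,h}$, with $h=m^{-1/4}$. By Lemma \ref{lem:mom}, \eqref{eq:bias}, \eqref{eq:tested} and $\beta\ge1$,
\[
\|\hat N-N(u)\|_{L^p(\P)}\le C\big(m^{-1/2}+m^{-1/4}\|w\|_2+\|w\|_2^2\big)\le C\big(m^{-1/2}+\|w\|_2^2\big).
\]
Construct $\hat Z$ in the same way, with $f=1$ and $\kappa=0$. Project $\hat N$ and $\hat Z$ onto the known ranges $[0,C]$ and $[c,C]$ of $N$ and $Z$. Then $\hat J(u):=\hat N/\hat Z$ is bounded and satisfies the same error bound.

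\medskip\noindent\emph{Step 3: the gradient.}
In \eqref{eq:dN}, replacing $\rho$ by $P_0$ and $\nu\cdot\nabla\rho$ by $P_1$ changes $N'(u)$ by at most $C\|w\|_2$ in the dual space $H^{-1}$ of $H$. The same holds for $Z'(u)$. All other coefficients are known and bounded. It thus suffices to estimate $P_0$ in $L^2(\Sigma)$, and $AP_1$ in $H^{-1}$, with errors whose squared $L^p(\P)$ norms are at most $Cm^{-\alpha}$. Indeed, inserting such estimators in \eqref{eq:dN} yields $\hat N'$ and $\hat Z'$. By Step 2, the Riesz representative $\hat g(u)$ of $(\hat N'-\hat J(u)\hat Z')/\hat Z$ is then as required.

Let $h_*:=m^{-1/(2\beta+d)}$. By \eqref{eq:bias}, \eqref{eq:point}, $\beta\ge1$ and Minkowski's inequality in $L^{p/2}(\P)$,
\begin{equation}\label{eq:L2}
\|\hat P_{0,h_*}-P_0\|^2_{L^p(\P;L^2)}\le Cm^{-\alpha},\qquad\|\hat P_{1,h_*}-P_1\|^2_{L^p(\P;L^2)}\le Ch_*^{2\beta}.
\end{equation}
More precisely, the first quantity is at most $Ch_*^{2\beta+2}$ for $d\ge3$, and at most $Ch_*^{2\beta}\le Cm^{-1/2}$ for $d=2$. This deals with $P_0$.

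Let $(e_k)$ be an orthonormal basis of $L^2(\Sigma)$ with $(1-\Delta_\Sigma)e_k=\lambda_k^2e_k$ and $\lambda_k\ge1$. Let $\Pi_j$ be the projection onto the span of those $e_k$ with $2^j\le\lambda_k<2^{j+1}$. The heat kernel of $\Sigma$ is bounded by $Ct^{-(d-1)/2}$ for $t\le1$, and so
\begin{equation}\label{eq:weyl}
\sum_{\lambda_k<2^{j+1}}e_k(y)^2\le C2^{j(d-1)},\qquad y\in\Sigma.
\end{equation}
Put $j_*:=\lfloor\log_2(1/h_*)\rfloor$ and $h_j:=(2^{j(d-1)}/m)^{1/(2\beta+1)}$, so that $h_j\le h_*$ for $j\le j_*$. We estimate $AP_1$ by
\[
\hat Q:=\sum_{j=0}^{j_*}\Pi_j(A\hat P_{1,h_j})+\sum_{j>j_*}\Pi_j(A\hat P_{1,h_*}).
\]
By \eqref{eq:weyl}, band $j\le j_*$ contains at most $C2^{j(d-1)}=Cmh_j^{2\beta+1}$ eigenfunctions, and each of them satisfies $\|e_k\|_\infty^2\le Cmh_j^{2\beta+1}\le Cmh_j^3$. For $i=1$, $h=h_j$ and $\varphi=Ae_k$, the right-hand side of \eqref{eq:tested} is therefore at most $C(mh_j)^{-1/2}$. We sum the squares over the band, using Minkowski's inequality, and bound the bias by \eqref{eq:bias}. This gives
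\[
\big\|\Pi_j\big(A(\hat P_{1,h_j}-P_1)\big)\big\|^2_{L^p(\P;L^2)}\le Ch_j^{2\beta}.
\]
Together with \eqref{eq:L2}, we arrive at
\[
\|\hat Q-AP_1\|^2_{L^p(\P;H^{-1})}\le C\sum_{j=0}^{j_*}4^{-j}h_j^{2\beta}+Ch_*^{2\beta+2}.
\]
The sum is geometric. If its ratio exceeds one, it is bounded by a multiple of its last term, and hence by $Ch_*^{2\beta+2}$. Otherwise, it is at most $(j_*+1)m^{-2\beta/(2\beta+1)}\le Cm^{-1/2}$. In both cases, the total is at most $Cm^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
Let $D\in\cD$ be smooth and $\Gamma$-regular, so that $J(D)\le C$. Formula \eqref{eq:J} is the solvability condition for the Neumann problem
\[
\cL\phi=J(D)-f\ \text{ in }D,\qquad\partial_\nu\phi=\kappa\ \text{ on }\partial D.
\]
The coefficients and the data are Lipschitz, so Schauder theory provides a solution $\phi\in C^2(\overline D)$. We normalise it to have Lebesgue median zero and claim that $\|\phi\|_\infty\le C$. For $\psi\in H^1(D)$,
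\[
\int_D\nabla\phi\cdot\nabla\psi\,\e^{-V}=\int_D(f-J(D))\psi\,\e^{-V}+\kappa\int_{\partial D}\psi\,\e^{-V}\le C\|\nabla\psi\|_{L^1(D)}.
\]
The inequality follows from \eqref{eq:reg}, since the middle expression vanishes on constants. For $k\ge0$, take $\psi=(\phi-k)_+$, and let $\mathsf v(k)$ be the volume of $\{\phi>k\}$. Then
\[
\|\nabla\psi\|_{L^1}^2\le\mathsf v(k)\|\nabla\psi\|_{L^2}^2\le C\mathsf v(k)\|\nabla\psi\|_{L^1}.
\]
As $\psi$ vanishes on at least half of $D$, \eqref{eq:reg} yields
\[
(k'-k)\,\mathsf v(k')^{1-1/d}\le\|\psi\|_{L^{d/(d-1)}}\le C\mathsf v(k),\qquad k'>k\ge0.
\]
Thus $\mathsf v$ is at least halved when $k$ increases by $C\mathsf v(k)^{1/d}$. Summing these increments shows that $\mathsf v(k)=0$ for some $k\le C$ (this is Stampacchia's argument). The same reasoning for $-\phi$ proves the claim.

By It\^o's formula, $\phi(X_t)+\int_0^t(f(X_s)-J(D))\d s+\kappa L_t$ is a local martingale while $D$ is in use. By localisation, the expected actual and ergodic costs of each period between two switches, truncated at $T$, differ by at most $2\|\phi\|_\infty\le C$. Summing over the at most $n+1$ periods completes the proof.
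\end{proof}

\end{document}
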